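\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newcommand{\zz}{\mathbf Z}
\newcommand{\qq}{\mathbf Q}
\newcommand{\bq}{\mathbf q}
\newcommand{\cs}{\mathcal S}
\newcommand{\cu}{\mathcal U}
\newcommand{\cg}{\mathcal G}
\newcommand{\ci}{\mathcal I}
\newcommand{\ots}{\otimes_{\cs}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
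\newcommand{\In}{\operatorname{In}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\quad}

\title[Coxeter groups with group ring coefficients]
{Cohomology of Coxeter groups with group ring coefficients: the extension problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any Coxeter group $W$ of finite rank we determine $H^*(W;\zz W)$ as a
$W$--module, and we do the same for the compactly supported cohomology of any
locally finite building. Earlier results gave the graded terms of a filtration.
We find a necessary and sufficient condition for the filtration of
$H^*(W;\zz W)$ to split, valid rationally for every $W$ and integrally when the
nerve has no free face. The modules $H^n(W;\zz W)$ are of type $\FP_\infty$. In
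contrast, we construct a hyperbolic group $\Gamma$ for which
$H^2(\Gamma;\zz\Gamma)$ is not a finitely generated $\Gamma$--module.
\end{abstract}

\maketitle

\section{Introduction}

If a discrete group $G$ acts properly and cocompactly on a contractible complex,
then the compactly supported cohomology of the complex is the right $G$--module
$H^*(G;\zz G)$. For a Coxeter group $W$, Davis \cite{d98} found the underlying
abelian group. Davis, Dymara, Januszkiewicz and Okun \cite{ddjo} then filtered
$H^*(W;\zz W)$ by submodules and identified the successive quotients, and with
Meier \cite{ddjmo} they extended this to all locally finite buildings. These
papers leave open how the quotients are put together, although
\cite[Example 5.2]{ddjo} shows that the extensions can be nontrivial. Our
purpose is to determine the extensions. We begin with the notation needed to
state the answer.

Let $(W,S)$ be a Coxeter system with $S$ finite. A subset $T\subset S$ is
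\emph{spherical} if it generates a finite subgroup $W_T$, and $\cs$ is the poset
of spherical subsets. The \emph{nerve} $L$ is the simplicial complex whose
simplices are the spherical subsets, and $L_{S-T}$ is its full subcomplex on
$S-T$. Write $A:=\zz W$ and, for $T\in\cs$,
\[
a_T:=\sum_{w\in W_T}w,\qquad A^T:=a_TA,\qquad
A^{>T}:=\sum_{U\supsetneq T}A^U,\qquad Q^T:=A^T/A^{>T}.
\]
(We set $A^T:=0$ if $T\notin\cs$.) The $A^T$ are right ideals, and
$A^U\subset A^T$ when $T\subset U$.

By a \emph{diagram} we mean a covariant functor $M$ from $\cs$ to abelian
groups. Its structure maps are written $r_{TU}\colon M(T)\to M(U)$. A diagram
determines a right $W$--module
\begin{equation}\label{e:tensor}
M\ots A:=\Big(\bigoplus_{T\in\cs}M(T)\otimes A^T\Big)\Big/
\big\langle\, m\otimes a-r_{TU}(m)\otimes a \,\big\rangle ,
\end{equation}
where the relations range over $T\subset U$, $m\in M(T)$ and $a\in A^U$. The
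relevant diagram here is
\[
M^n(T):=\wt H^{n-1}(L_{S-T}),
\]
with the restriction maps as structure maps.

\begin{ThmA}
There is an isomorphism of right $W$--modules $H^n(W;A)\cong M^n\ots A$.
\end{ThmA}

The images of the summands with $|T|\ge p$ in \eqref{e:tensor} give the
filtration of \cite{ddjo}. Its $p$th quotient is
$\bigoplus_{|T|=p}M^n(T)\otimes Q^T$, which is the main theorem of that paper.
Thus the information missing from the graded module is supplied by the
restriction maps.

\begin{Cor}
$H^n(W;A)$ has a finite resolution by finite direct sums of the permutation
modules $A^T$. In particular, it is a $W$--module of type $\FP_\infty$.
\end{Cor}

Theorem A follows quickly from the decomposition of $A$ found in \cite{ddjo},
once that decomposition is read as a flatness statement. It is harder to decide
which of the resulting extensions are nontrivial, since there can be many
homomorphisms between the $Q^T$ which do not come from maps of diagrams. For
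$T\in\cs$, put
\[
J(T):=\{t\in S\mid T\cup\{t\}\in\cs\}.
\]
Call a pair $(T,s)$, with $s\in J(T)-T$, \emph{essential} if $s$ lies in a
nonspherical component of the Coxeter diagram of $J(T)$.

\begin{ThmB}
If the filtration of $H^n(W;A)$ splits over $W$, then for each essential pair
$(T,s)$ the restriction map
\[
\wt H^{n-1}(L_{S-T})\to\wt H^{n-1}(L_{S-(T\cup\{s\})})
\]
is zero. The converse holds if $L$ has no free face. With rational coefficients
throughout, the two conditions are equivalent for every $W$.
\end{ThmB}

Here ``no free face'' means that each nonmaximal element of $\cs$ lies in at
least two maximal ones. In general, the vanishing of these maps gives a
splitting after the orders of certain finite special subgroups are inverted. We
do not decide when such a splitting can be made integral.

Both theorems are proved for all proper, cocompact reflection actions on CW
complexes and with any coefficient ring (Theorems \ref{t:main} and
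\ref{t:split}). Section \ref{s:bldg} contains the version of Theorem A for
buildings, and derives from it the formula for $BN$ pairs proposed in the first
of the two conjectures at the end of \cite{ddjo}. (The second one is proved in
\cite{ddjmo}.)

The introduction of \cite{ddjo} raises the question whether $H^*(G;\zz G)$ is
finitely generated over $G$ for every group $G$ which acts properly and
cocompactly on a contractible complex. We have not found an answer in the
literature. In the last section we show that the answer is no.

\begin{ThmC}
There is a torsion-free word hyperbolic group $\Gamma$, with a finite
$3$--dimensional classifying space, such that $H^2(\Gamma;\zz\Gamma)$ is not
finitely generated as a $\Gamma$--module.
\end{ThmC}

The tensor product \eqref{e:tensor} is the usual one for modules over a
category, as in L\"uck \cite{luck}. For finite $W$, the rational splitting of
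$A$ into the $Q^T$ is due to Solomon \cite{sol}. The $Q^T$ are analogous to the
generalized Steinberg representations of $p$--adic groups, whose extensions were
computed by Orlik \cite{orlik} using resolutions similar to those in Section
\ref{s:split}. Theorem C combines the construction of Rips \cite{rips} with the
reflection group trick of Davis \cite{d83}. A different hyperbolic version of
that trick appears in Avramidi, Okun and Schreve \cite{aos}.

\section{Preliminaries}\label{s:prelim}

\head{A basis for $A$}
Let $\In'(w)$ be the set of $s\in S$ with $l(sw)<l(w)$; it is spherical. Put
$b_w:=a_{\In'(w)}w$. By \cite[Lemma 3.1]{ddjo}, for each $T\in\cs$,
\begin{equation}\label{e:basis}
\{b_w\mid T\subset\In'(w)\}\quad\text{is a $\zz$--basis of }A^T .
\end{equation}
So the images of the $b_w$ with $\In'(w)=T$ form a basis of $Q^T$. The image of
$a_T$ is one of them.

A \emph{split system} is a torsion-free abelian group $B$ with subgroups $B^T$,
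$T\in\cs$, for which one can find subgroups $\wh B^T$ satisfying
\[
B^T=\bigoplus_{U\in\cs,\ U\supset T}\wh B^U\qquad\text{for all }T\in\cs .
\]
By \eqref{e:basis}, $A$ is a split system, with $\wh A^T$ the span of the $b_w$
such that $\In'(w)=T$.

\head{Tensor products}
Formula \eqref{e:tensor} defines $M\ots B$ for any split system $B$. If a ring
acts on $B$ preserving each $B^T$, then it acts on $M\ots B$. It need not
preserve the $\wh B^T$. For $V\in\cs$, let $P_V$ be the diagram whose value is
$\zz$ at each $T\supset V$ and $0$ elsewhere, with identity maps between the
nonzero values.

\begin{lemma}\label{l:flat}
Let $B$ be a split system.
\begin{enumerate}
\item The natural map $\bigoplus_T M(T)\otimes\wh B^T\to M\ots B$ is an
isomorphism of abelian groups.
\item The functor $M\mapsto M\ots B$ is exact.
\item The map $1\otimes b\mapsto b$ is an isomorphism $P_V\ots B\to B^V$.
\end{enumerate}
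\end{lemma}

\begin{proof}
Given $m\in M(T)$ and $b\in B^T$, write $b=\sum_{U\supset T}b_U$ with
$b_U\in\wh B^U$, and put
\[
\psi(m\otimes b):=\sum_{U\supset T}r_{TU}(m)\otimes b_U .
\]
Since $r_{UV}r_{TU}=r_{TV}$, the map $\psi$ vanishes on the relations in
\eqref{e:tensor}. It is the identity on $\bigoplus M(T)\otimes\wh B^T$, and
$m\otimes b$ is congruent to $\psi(m\otimes b)$ modulo the relations. This
proves (i). The isomorphism in (i) is natural in $M$ and the $\wh B^T$ are
torsion-free, whence (ii). Statement (iii) is the case $M=P_V$ of (i).
\end{proof}

Let $M_{\ge p}$ be the subdiagram which agrees with $M$ for $|T|\ge p$ and
vanishes for $|T|<p$. The submodules $F_p:=M_{\ge p}\ots A$ filter $M\ots A$,
and by Lemma \ref{l:flat} there are isomorphisms of $W$--modules
\begin{equation}\label{e:gr}
F_p/F_{p+1}\cong\bigoplus_{|T|=p}M(T)\otimes Q^T .
\end{equation}
We say that the filtration \emph{splits} if each $F_{p+1}$ is a direct summand
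of the $W$--module $F_p$.

\head{The basic construction}
Let $X$ be a CW complex with subcomplexes $(X_s)_{s\in S}$, called
\emph{mirrors}. Write $X^T$ for the union of the $X_s$ with $s\in T$. For a cell
or point $c$, write $S(c)$ for the set of $s$ such that $c$ lies in $X_s$. The
$W$--complex $\cu=\cu(W,X)$ is obtained from $W\times X$ by identifying $(w,x)$
with $(wu,x)$ for $u\in W_{S(x)}$.

In statements about $H^*_c(\cu)$ we assume that $X$ is finite and that each
$S(c)$ is spherical. For a commutative ring $R$ we then have
\begin{equation}\label{e:cochains}
C^i_c(\cu;R)\cong\bigoplus_{c\in X^{(i)}}R\otimes A^{S(c)},
\end{equation}
where a cochain $f$ has $c$--component $\sum_w f(w^{-1}c)\otimes w$. This is an
isomorphism of right $W$--modules. On the right side the coboundary is given by
the incidence numbers of $X$ and the inclusions among the $A^T$; see
\cite[Section 2]{ddjo}.

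\section{The $W$--module structure of $H^*_c(\cu)$ and $H_*(\cu)$}

The inclusions $X^{S-U}\subset X^{S-T}$ and $X^T\subset X^U$, for $T\subset U$,
give two diagrams,
\[
M^n_X(T):=H^n(X,X^{S-T};R)\quad\text{and}\quad M_n^X(T):=H_n(X,X^T;R).
\]
Let $A'$ denote $A$ with the family of left ideals $Ah_T$, where
$h_T:=\sum_{w\in W_T}(-1)^{l(w)}w$. The anti-automorphism
$w\mapsto(-1)^{l(w)}w^{-1}$ carries $A^T$ to $Ah_T$, so $A'$ is a split system.

\begin{theorem}\label{t:main}
There are isomorphisms
\begin{enumerate}
\item $H^n_c(\cu;R)\cong M^n_X\ots A$, of right $RW$--modules, and
\item $H_n(\cu;R)\cong M_n^X\ots A'$, of left $RW$--modules.
\end{enumerate}
They carry the filtrations of \cite[Section 4]{ddjo} to the filtrations by
$|T|$.
\end{theorem}

\begin{proof}
(i) Let $C^*$ be the complex of diagrams $T\mapsto C^*(X,X^{S-T};R)$. A cell $c$
lies outside $X^{S-T}$ exactly when $S(c)\subset T$. Hence
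\[
C^i=\bigoplus_{c\in X^{(i)}}R\otimes P_{S(c)} .
\]
By Lemma \ref{l:flat}(iii) and \eqref{e:cochains}, sending $f\otimes a$ to
$(f(c)\otimes a)_c$ defines an equivariant isomorphism
$C^*\ots A\to C^*_c(\cu;R)$. It commutes with the coboundaries. By Lemma
\ref{l:flat}(ii),
\[
H^n_c(\cu;R)\cong H^n(C^*\ots A)\cong H^n(C^*)\ots A=M^n_X\ots A .
\]
The filtration in \cite{ddjo} is induced by the subcomplex whose $c$--component
is the sum of the $R\otimes\wh A^T$ with $T\supset S(c)$ and $|T|\ge p$. This
subcomplex is $C^*_{\ge p}\ots A$, and its cohomology is
$(M^n_X)_{\ge p}\ots A$.

(ii) Let $C_*$ be the complex of diagrams $T\mapsto C_*(X,X^T;R)$. The group
$C_i(\cu;R)$ is the sum of the modules $R[W/W_{S(c)}]$ over the $i$--cells $c$
of $X$. If $T$ meets $S(c)$, then $Ah_T$ maps to zero in $\zz[W/W_{S(c)}]$. So
$c\otimes h\mapsto hc$ defines an equivariant chain map
$C_*\ots A'\to C_*(\cu;R)$. By Lemma \ref{l:flat}(i), its $c$--component is the
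tensor product of $R$ with the projection
\[
\bigoplus_{T\cap S(c)=\emptyset}\wh{A'}{}^{\,T}\to\zz[W/W_{S(c)}].
\]
This projection is an isomorphism by \cite[Lemma 3.2]{ddjo}. The rest is as in
(i).
\end{proof}

\begin{remark}
The action can be written in coordinates. As an abelian group, $M\ots A$ is
$\bigoplus_w M(\In'(w))\otimes b_w$. If $g\in W$ and $b_wg=\sum c_yb_y$, then by
\eqref{e:basis} only elements $y$ with $\In'(y)\supset\In'(w)$ occur, and
\[
(m\otimes b_w)\,g=\sum_y c_y\,r_{\In'(w),\In'(y)}(m)\otimes b_y .
\]
The graded module \eqref{e:gr} retains only the terms with $\In'(y)=\In'(w)$.
\end{remark}

\begin{corollary}\label{c:FP}
Let $m$ be the largest cardinality of a spherical subset. Then $H^n_c(\cu;\zz)$
has a resolution of length at most $m+1$ by finite direct sums of the $A^T$. It
is of type $\FP_\infty$ over $W$, and it has a finite resolution by finitely
generated free modules over any torsion-free subgroup of finite index.
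\end{corollary}

\begin{proof}
Map a finite sum of the $P_T$ onto $M^n_X$. The values of the kernel are
finitely generated free abelian groups. If $M$ is any diagram with such values
and $M(T)=0$ for $|T|<p$, then the kernel of the surjection
$\bigoplus_T M(T)\otimes P_T\to M$ again has such values, and it vanishes for
$|T|\le p$. Iterating, we resolve $M^n_X$ by finite sums of the $P_T$, with
length at most $m+1$. Now apply Lemma \ref{l:flat}. Each $A^T$ is induced from
the trivial module of a finite subgroup, so it is of type $\FP_\infty$, and it
is free of finite rank over a torsion-free subgroup of finite index.
\end{proof}

\section{Splitting of the filtration}\label{s:split}

Words such as ``connected'', ``component'' and ``adjacent'', applied to subsets
or elements of $S$, refer in this section to the Coxeter diagram. We write
$T\cup s$ for $T\cup\{s\}$. For $T\in\cs$, let $C(T)$ be the union of the
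spherical components of $J(T)$ which are not contained in $T$. Thus, for
$s\in J(T)-T$, the pair $(T,s)$ is essential if and only if $s\notin C(T)$. Let
$\nu$ be the least common multiple of the orders of the groups $W_{C(T)}$.

\begin{theorem}\label{t:split}
Let $M$ be a diagram of modules over a commutative ring $R$.
\begin{enumerate}
\item If the filtration of $M\ots A$ splits, then $r_{T,T\cup s}=0$ for every
essential pair $(T,s)$.
\item If $\nu$ is invertible in $R$ and $r_{T,T\cup s}=0$ for every essential
pair, then the filtration splits over $RW$.
\end{enumerate}
\end{theorem}

By Theorem \ref{t:main} this applies to $H^n_c(\cu;R)$ and, after twisting by
the anti-automorphism above, to $H_n(\cu;R)$. The main work is the following
proposition. For a commutative ring $k$, write $kA^T$ and $kQ^T$ for
$k\otimes A^T$ and $k\otimes Q^T$.

\begin{proposition}\label{p:key}
Let $(T,s)$ be essential and put $U:=T\cup s$. Let
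\[
E:=kA^T\Big/\sum_{t\in S-U}kA^{T\cup t},
\]
and let $\iota\colon kQ^U\to E$ be induced by the inclusion $A^U\subset A^T$.
Suppose that $\rho\colon E\to kQ^U$ is a $kW$--homomorphism and that $\rho\iota$
is multiplication by $b\in k$. Then $b=0$.
\end{proposition}

We will test $\rho$ on the groups $\Tor_i(\ \cdot\ ,N_Y)$ for a family of
modules $N_Y$, $Y\subset S$. A nonspherical subset of $J(T)$ produces a class in
these groups, and a path from that subset to $s$ will be used to show that
$\rho$ kills the class.

\head{Cosets}
Let $Y\subset S$, and let $W^Y$ be the set of shortest representatives for
$W/W_Y$. The length of a coset is that of its representative. For $w\in W^Y$,
put
\[
\Fix_Y(w):=\{t\in S\mid twW_Y=wW_Y\},\qquad
\tau_Y(w):=\In'(w)\cup\Fix_Y(w).
\]
We recall some standard facts (see \cite{bb,bourbaki}). Let $\alpha_t$, $t\in S$,
be the simple roots of the canonical representation. Let $\lambda$ be the linear
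form which is $0$ on $\alpha_t$ for $t\in Y$ and $1$ on the other simple roots.
Its stabilizer is $W_Y$. For $t\in S$ there are three possibilities, according
as $(w\lambda)(\alpha_t)$ is negative, zero or positive:
\begin{itemize}
\item $t\in\In'(w)$, and $tw$ is a shorter element of $W^Y$;
\item $t\in\Fix_Y(w)$, and $tw=wy$ for some $y\in Y$;
\item $t\notin\tau_Y(w)$, and $tw$ is a longer element of $W^Y$.
\end{itemize}
By Tits' theorem, a closed chamber meets each orbit at most once, and the
stabilizer of one of its points is generated by the simple reflections fixing
that point. Apply this to $W_V$ and $-w\lambda$, where $V\subset\tau_Y(w)$ is
spherical. It shows that $wW_Y$ is the unique longest coset in its $W_V$--orbit,
and that its stabilizer in $W_V$ is $W_{V\cap\Fix_Y(w)}$.

Let $\supp(w)$ be the set of letters in a reduced word for $w$. Let $w^\perp$ be
the set of $t\in S-\supp(w)$ which commute with every element of $\supp(w)$.
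The next lemma is a variant of results of Deodhar \cite{deodhar}.

\begin{lemma}\label{l:rigid}
Let $w\in W^Y$.
\begin{enumerate}
\item If $t\in\tau_Y(w)-\supp(w)$, then $t\in Y\cap w^\perp$.
\item If $I\subset\tau_Y(w)$ is connected and nonspherical, then
$I\subset Y\cap w^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $t\notin\In'(w)$, we have $tw=wy$ with $y\in Y$. Comparing supports
gives $y=t$. So $w\alpha_t=\alpha_t$, and $w$ fixes the linear form
$(\alpha_t,\ \cdot\ )$. This form is $\le0$ on $\alpha_r$ for $r\in\supp(w)$. By
Tits' theorem for $W_{\supp(w)}$, it vanishes on all these $\alpha_r$. That is,
$t\in w^\perp$.

(ii) We first show that $I\cap\In'(w)=\emptyset$. The form $w\lambda$ is $\le0$
on the simple roots of $W_I$, and it is negative on only finitely many positive
roots. If $t\in I\cap\In'(w)$, it follows that only finitely many positive roots
of $W_I$ involve $\alpha_t$. Let $t'\in I$ be adjacent to $t$. The reflection
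$t$ takes a positive root which involves $\alpha_{t'}$ but not $\alpha_t$ to one
which involves $\alpha_t$. So only finitely many involve $\alpha_{t'}$. As $I$
is connected, $W_I$ has finitely many roots, a contradiction. Hence
$I\subset\Fix_Y(w)$.

Now use induction on $l(w)$. The case $w=1$ is clear. Otherwise choose
$t\in\In'(w)$. By the previous paragraph, $t\notin I$ and $I\cup t$ is not
connected. So $t$ commutes with $I$, and $I\subset\Fix_Y(tw)$. By induction
$I\subset Y\cap(tw)^\perp$, and therefore $I\subset Y\cap w^\perp$.
\end{proof}

\head{Two resolutions}
Fix $T$, $s$, $U$ and $k$ as in Proposition \ref{p:key}, and order $S$. For a
left $kW$--module $N$, let $N^V$ denote the $W_V$--invariants. For $V=T$ or
$V=U$, define a chain complex $D(V;N)$ by
\[
D_j(V;N):=\bigoplus_{\substack{\sigma\subset S-U,\ |\sigma|=j\\
V\cup\sigma\in\cs}}\sigma\otimes N^{V\cup\sigma},
\qquad \partial(\sigma\otimes n):=\partial\sigma\otimes n .
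\]
Here $\partial\sigma$ is the simplicial boundary. Throughout, simplicial chain
complexes are augmented, and a simplex $\sigma$ has degree $|\sigma|$. Note that
$D(U;N)$ is a subcomplex of $D(T;N)$.

By \eqref{e:basis}, $D(V;kW)$ is the direct sum, over the $w$ with
$V\subset\In'(w)$, of the chain complexes of the full simplices on $\In'(w)-U$.
So it has no homology in positive degrees. Thus $D(T;kW)$ and $D(U;kW)$ are
resolutions of the right modules $E$ and $kQ^U$, and the inclusion of the second
in the first covers $\iota$.

Let $\Omega$ be the left $kW$--module of all functions $W\to k$, and put
\[
N_Y:=\Omega\otimes_k k[W/W_Y],
\]
with the diagonal action. For $Y\subset Y'$ there is a projection
$\operatorname{pr}\colon N_Y\to N_{Y'}$. The restriction of $\Omega$ to any
finite subgroup is induced from the trivial subgroup, so the same holds for
$N_Y$. Hence, for spherical $V$, we have
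$\Tor_j^{kW}(kA^V,N_Y)=H_j(W_V;N_Y)=0$ for $j>0$, and multiplication identifies
$kA^V\otimes_{kW}N_Y$ with $N_Y^V$. It follows that
\[
H_j(D(T;N_Y))=\Tor^{kW}_j(E,N_Y),\qquad H_j(D(U;N_Y))=\Tor^{kW}_j(kQ^U,N_Y).
\]
So $\rho$ induces maps
\begin{equation}\label{e:rho}
\rho_*\colon H_j(D(T;N_Y))\to H_j(D(U;N_Y))
\end{equation}
which commute with the projections and satisfy $\rho_*\iota_*=b$. (The factor
$\Omega$ is there to remove the homology of the finite subgroups.)

\head{Leading terms}
Regard an element of $N_Y$ as a finitely supported function $W^Y\to\Omega$. Its
\emph{height} is the largest length of an element of its support. Filter
$D(U;N_Y)$ by height.

Suppose that $V$ is spherical, that $n\in N_Y^V$ has height $l(w)$ and that
$n(w)\neq0$. Then $V\subset\tau_Y(w)$ and $n(w)\in\Omega^{V\cap\Fix_Y(w)}$.
Conversely, if $V\subset\tau_Y(w)$ and $\phi\in\Omega^{V\cap\Fix_Y(w)}$, then the
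sum of the $W_V$--orbit of $\phi\otimes wW_Y$ is invariant, takes the value
$\phi$ at $w$, and is otherwise supported on shorter cosets. So the graded
complex in height $h$ is $\bigoplus_{l(w)=h}\cg^Y_w$, where $\cg^Y_w=0$ unless
$U\subset\tau_Y(w)$, and in that case
\begin{equation}\label{e:G}
\cg^Y_w=\bigoplus_{\substack{\sigma\subset\tau_Y(w)-U\\U\cup\sigma\in\cs}}
\sigma\otimes\Omega^{(U\cup\sigma)\cap\Fix_Y(w)} .
\end{equation}
If a chain $z$ has height at most $l(w)$, we write $z_w$ for its component in
$\cg^Y_w$.

For $Z\subset S-U$, let $\Lambda(Z)$ be the chain complex, over $k$, of the
simplicial complex $\{\sigma\subset Z\mid U\cup\sigma\in\cs\}$.

\begin{lemma}\label{l:G}
Let $w\in W^Y$.
\begin{enumerate}
\item If $\tau_Y(w)$ is spherical, then $H_j(\cg^Y_w)=0$ for all $j>0$.
\item If $H_j(\Lambda(Z))=0$ for all $Z\subset Y-U$, then $H_j(\cg^Y_w)=0$.
\end{enumerate}
\end{lemma}

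\begin{proof}
For $x\in W$, let $\gamma_x\in\Omega$ be the characteristic function of
$\{y\mid y\ge x\}$, in the Bruhat order. By triangularity, every element of
$\Omega$ is uniquely a pointwise finite sum $\sum c_x\gamma_x$. If
$t\notin\In'(x)$, then $\gamma_x$ is $t$--invariant, by the lifting property
\cite[Proposition 2.2.7]{bb}. On the other hand, a nonzero sum involving only
elements $x$ with $t\in\In'(x)$ is not $t$--invariant: if $x$ is shortest with
$c_x\ne0$, the sum takes the value $c_x$ at $x$ and $0$ at $tx$. Therefore
\[
\Omega^V=\prod_{V\cap\In'(x)=\emptyset}k\gamma_x .
\]
Substituting in \eqref{e:G}, we see that $\cg^Y_w$ is a direct product of
complexes indexed by $x$. The factor for $x$ is either $0$ or $\Lambda(Z)$, where
$Z$ is the complement of $\Fix_Y(w)\cap\In'(x)$ in $\tau_Y(w)-U$.

If $Z$ contains an element of a spherical component of $\tau_Y(w)$, that element
is a cone point and $\Lambda(Z)$ is acyclic. For the remaining factors, $Z$ lies
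in the union of the nonspherical components of $\tau_Y(w)$. In case (i) this
forces $Z=\emptyset$. In general it forces $Z\subset Y-U$, by Lemma
\ref{l:rigid}(ii), and this gives (ii).
\end{proof}

\begin{lemma}\label{l:lead}\hfill
\begin{enumerate}
\item A nonzero class in $H_i(D(U;N_Y))$ is represented by a cycle $z$ such that,
for some $w\in W^Y$, the height of $z$ is $l(w)$ and $z_w$ is nonzero in
$H_i(\cg^Y_w)$.
\item Suppose that $H_{i+1}(\Lambda(Z))=0$ for all $Z\subset Y-U$. If $z$ is an
$i$--cycle of height at most $l(w)$ and $z_w$ is nonzero in $H_i(\cg^Y_w)$, then
$z$ is not a boundary in $D(U;N_Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take a representative of least height. For (ii), suppose that
$z=\partial y$, with $y$ of least height. If this height exceeds $l(w)$, the top
components of $y$ are cycles. By Lemma \ref{l:G}(ii) they are boundaries, so the
height of $y$ can be lowered. Hence $y$ has height at most $l(w)$, and
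$z_w=\partial y_w$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}]
We will choose a set $\Delta\subset S-U$ such that
\begin{equation}\label{e:Delta}
U\cup\Delta\notin\cs,\qquad U\cup\sigma\in\cs\ \text{ for all }
\sigma\subsetneq\Delta .
\end{equation}
Given such a set, put $i:=|\Delta|-1$, $Y_0:=T\cup\Delta$ and
$Y_1:=U\cup\Delta$. For $Y\supset Y_0$, let $o_Y\in N_Y$ be the tensor product
of the constant function $1$ with the coset $W_Y$. It is $W_Y$--invariant, so
\[
\zeta_Y:=\partial\Delta\otimes o_Y
\]
is an $i$--cycle in $D(T;N_Y)$. The projections take $\zeta_Y$ to $\zeta_{Y'}$.

The cycle $\zeta_{Y_1}$ lies in the subcomplex $D(U;N_{Y_1})$ and has height
$0$. By \eqref{e:Delta}, neither $\cg^{Y_1}_1$ nor any $\Lambda(Z)$ with
$Z\subset\Delta$ has nonzero chains in degree $i+1$. So Lemma \ref{l:lead}(ii)
shows that $b\zeta_{Y_1}$ is not a boundary in $D(U;N_{Y_1})$ unless $b=0$. Since
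$\rho_*\iota_*=b$, it suffices to find $\Delta$ for which
\begin{equation}\label{e:goal}
\rho_*[\zeta_{Y_1}]=0,
\end{equation}
where $[\zeta_{Y_1}]$ is the class in $H_i(D(T;N_{Y_1}))$.

\smallskip
\emph{Case 1: for some $\sigma\subset S-U$, the set $T\cup\sigma$ is spherical
and $U\cup\sigma$ is not.} Let $\Delta$ be a minimal such $\sigma$. It satisfies
\eqref{e:Delta}. The chain $\Delta\otimes o_{Y_1}$ lies in $D(T;N_{Y_1})$, and
its boundary is $\zeta_{Y_1}$. So \eqref{e:goal} holds.

\smallskip
\emph{Case 2: for all $\sigma\subset S-U$, if $T\cup\sigma$ is spherical then so
is $U\cup\sigma$.} Let $C$ be the component of $J(T)$ containing $s$. Call a
subset $\Delta\subset C-T$ \emph{critical} if it is minimal subject to
$T\cup\Delta\notin\cs$. Critical sets exist, because $(T,s)$ is essential. By
the hypothesis of Case 2, they do not contain $s$ and they satisfy
\eqref{e:Delta}. They have at least two elements, because $C\subset J(T)$.

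Choose a critical set $\Delta$ and an edge path $v_0,\dots,v_d=s$ in $C$ with
$v_0\in\Delta$, making $d$ as small as possible over all such choices. Then
$i\ge1$, and no $v_j$ with $j>0$ belongs to a critical set. Suppose that $v$ is a
vertex of the path with $v\ne v_0$ and $v\notin U$. Then $v\notin\Delta$, and
\begin{equation}\label{e:cone}
U\cup\sigma\cup v\in\cs\quad\text{for all }\sigma\subsetneq\Delta .
\end{equation}
Indeed, otherwise $T\cup\sigma\cup v$ would be nonspherical, and $\sigma\cup v$
would contain a critical set, necessarily containing $v$.

Put $\eta:=\rho_*[\zeta_{Y_0}]\in H_i(D(U;N_{Y_0}))$. The projection of $\eta$
to $H_i(D(U;N_{Y_1}))$ is $\rho_*[\zeta_{Y_1}]$, so it suffices to prove that
$\eta=0$. Suppose not, and choose $z$ and $w\in W^{Y_0}$ for $\eta$ as in Lemma
\ref{l:lead}(i). Then $U\subset\tau_{Y_0}(w)$. By Lemma \ref{l:G}(i), the set
$\tau_{Y_0}(w)$ has a nonspherical component $I$. By Lemma \ref{l:rigid}(ii),
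$I\subset Y_0\cap w^\perp$. Since $I\subset T\cup\Delta$ and $\Delta$ is
critical, $\Delta\subset I$. Hence $v_0\in w^\perp$. At the other end of the
path, $s\in\tau_{Y_0}(w)-Y_0$, so $s\in\supp(w)$ by Lemma \ref{l:rigid}(i).

Let $v$ be the first vertex of the path which is not in $w^\perp$. The preceding
vertex lies in $w^\perp$ and does not commute with $v$, so $v\notin\supp(w)$.
Put $Y:=Y_0\cup v$. Then $w\in W^Y$, and Lemma \ref{l:rigid}(i) shows that $v$
belongs neither to $\tau_{Y_0}(w)$ nor to $\tau_Y(w)$. In particular
$v\notin U$, so \eqref{e:cone} applies. We compute
$\operatorname{pr}_*\eta\in H_i(D(U;N_Y))$ in two ways.

First, by \eqref{e:cone} the cone $(v*\partial\Delta)\otimes o_Y$ is a chain in
$D(T;N_Y)$. Its boundary is $\pm\zeta_Y$. Hence
$\operatorname{pr}_*\eta=\rho_*[\zeta_Y]=0$.

Second, we have $\Fix_Y(w)=\Fix_{Y_0}(w)$. For if $tw=wv$ with $t\in S$, then
$t=v$ by comparison of supports, whereas $v\notin\tau_Y(w)$. So
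$\cg^Y_w=\cg^{Y_0}_w$, by \eqref{e:G}. The cycle $\operatorname{pr}(z)$ has
height at most $l(w)$. All elements of $wW_Y$ other than $w$ are longer than
$w$, so $\operatorname{pr}(z)_w=z_w$, which is nonzero in homology. Now let
$Z\subset Y-U=\Delta\cup v$. If $v\in Z$, then $\Lambda(Z)$ is acyclic, by
\eqref{e:cone}. If $v\notin Z$, then $\Lambda(Z)$ is zero in degree $i+1$. Lemma
\ref{l:lead}(ii) now gives $\operatorname{pr}_*\eta\ne0$. This contradiction
proves that $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:split}]
(i) Let $(T,s)$ be essential, $U=T\cup s$ and $p=|T|$. Suppose that
$r_{TU}(m)\neq0$ for some $m\in M(T)$. Choose a homomorphism
$\chi\colon M(U)\to\qq/\zz$ with $b:=\chi(r_{TU}(m))\ne0$. If the filtration
splits, we can form the $W$--homomorphism
\[
\rho\colon A^T\longrightarrow F_p\longrightarrow F_{p+1}\longrightarrow
M(U)\otimes Q^U\xrightarrow{\ \chi\otimes1\ }(\qq/\zz)\otimes Q^U .
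\]
The first map is $a\mapsto m\otimes a$, the second is a retraction, and the third
comes from \eqref{e:gr}. If $t\in J(T)-T$ and $a\in A^{T\cup t}$, then
$m\otimes a=r_{T,T\cup t}(m)\otimes a$ already lies in $F_{p+1}$. Thus
$\rho(a)=0$ when $t\ne s$, and $\rho(a)=b\otimes[a]$ when $t=s$.

The module $A^T$ is cyclic and $Q^U$ is free abelian. So the image of $\rho$ lies
in $k\otimes Q^U$ for some finite subgroup $k$ of $\qq/\zz$ containing $b$.
Identify $k$ with a ring $\zz/\ell$. Then $\rho$ induces a map $E\to kQ^U$ which
contradicts Proposition \ref{p:key}.

(ii) Fix $T\in\cs$, and put $p=|T|$, $C=C(T)$, $T_1=T\cap C$ and $T_2=T-C$. By
\eqref{e:basis} for the finite group $W_C$, the submodule
\[
\mathfrak a:=\sum_{t\in C-T}a_{T_1\cup t}RW_C
\]
is a direct summand of $a_{T_1}RW_C$ over $R$. By averaging, it is a direct
summand over $RW_C$. Let $\theta$ be the projection onto a complement. It is left
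multiplication by the element $x:=\theta(a_{T_1})/|W_{T_1}|$ of $RW_C$. Since $C$
commutes with $J(T)-C$, the following hold in $RW$:
\begin{align*}
xa_T&=a_{T_2}\theta(a_{T_1})\in RA^T, &
(1-x)a_T&\in a_{T_2}\mathfrak a\subset RA^{>T},\\
xa_{T\cup t}&=0\quad(t\in C-T), &
xa_{T\cup t}&\in RA^{T\cup t}\quad(t\in J(T)-(T\cup C)).
\end{align*}
Consider the $RW$--map $M(T)\otimes A^T\to F_p$ given by
$m\otimes a\mapsto m\otimes xa$. It vanishes on $M(T)\otimes A^{T\cup t}$ for
each $t\in J(T)-T$. For $t\in C$ this is immediate. For $t\notin C$ the pair
$(T,t)$ is essential, and $m\otimes xa=r_{T,T\cup t}(m)\otimes xa=0$. So the map
factors through $M(T)\otimes Q^T$. It is congruent to $m\otimes a$ modulo
$F_{p+1}$. The sum of these maps over $|T|=p$ is a section of
$F_p\to F_p/F_{p+1}$.
\end{proof}

\begin{remark}
Part (ii) needs a hypothesis on $R$. Let $W=\zz/2$, and let $X$ be a point with
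empty mirror. There are no essential pairs, and $H^0_c(\cu;R)=RW$. The
filtration splits only if $2$ is invertible in $R$.
\end{remark}

\section{$H^*(W;\zz W)$}

Let $K$ be the geometric realization of $\cs$, with mirrors
$K_s:=|\cs_{\ge\{s\}}|$. The complex $\cu(W,K)$ is contractible \cite{d83}, so
its compactly supported cohomology is $H^*(W;A)$. The chamber $K$ is the cone on
the barycentric subdivision of $L$, and $K_s$ is the closed star of $s$ in that
subdivision. The inclusions $L_{S-T}\subset K^{S-T}$ are homotopy equivalences.
Hence there are isomorphisms, natural in $T$,
\[
H^n(K,K^{S-T};R)\cong\wt H^{n-1}(L_{S-T};R),
\]
with the convention $\wt H^{-1}(\emptyset;R)=R$.

\begin{proof}[Proofs of Theorems A and B]
Theorem A and its corollary are the case $X=K$ of Theorem \ref{t:main} and
Corollary \ref{c:FP}. Theorem B follows from Theorem \ref{t:split}, once we check
that $\nu=1$ when $L$ has no free face. Suppose that $s\in C(T)-T$. A spherical
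set $V\supset T$ lies in $J(T)$, so $V\cup C(T)$ is spherical. Thus every maximal
spherical set $V\supset T$ contains $s$. It follows that $V-\{s\}$ lies in no
maximal spherical set other than $V$, so it is a free face.
\end{proof}

\begin{example}
Let $W$ be the free product of three groups $\langle s_j\rangle$ of order $2$.
The group $M^1(\emptyset)$ is generated by the classes $x_1,x_2,x_3$ of the three
points of $L$, with sum zero. Restriction to $M^1(\{s_j\})\cong\zz$ is onto, and
its kernel is generated by $x_j$. By Theorem A,
\[
H^1(W;A)=\langle\,x_1,x_2,x_3\mid x_1+x_2+x_3=0,\ x_j(1+s_j)=0\,\rangle
\]
as a right $A$--module. By Theorem B the filtration does not split, even
rationally. Its failure to split over $\zz$ is \cite[Example 5.2]{ddjo}.
\end{example}

\begin{example}
Suppose that $L$ is a closed orientable surface of genus $g\geq1$. Deleting a
simplex does not change $H^1(L)$. So $M^2=\zz^{2g}\otimes P_\emptyset$, and
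$H^2(W;A)$ is a free $A$--module of rank $2g$. This cannot be seen from the
graded module, which has $2g$ copies of the sign representation $Q^\emptyset$ as
a direct summand.
\end{example}

\section{Buildings and Hecke algebras}\label{s:bldg}

Let $\Phi$ be the set of chambers of a building of type $(W,S)$ and of finite
thickness. Let $B$ be the group of finitely supported functions $\Phi\to\zz$, and
let $B^T$ consist of those which are constant on residues of type $T$. The
Decomposition Theorem of \cite{ddjmo} states that there are subgroups $\wh B^U$
with $B^T=\bigoplus_{U\supset T}\wh B^U$ for all $T\in\cs$. In other words, $B$
is a split system.

For $X$ as in \eqref{e:cochains}, the realization $\cu(\Phi,X)$ is the quotient
of $\Phi\times X$ in which $(\varphi,x)$ and $(\varphi',x)$ are identified when
$\varphi$ and $\varphi'$ lie in the same residue of type $S(x)$.

\begin{theorem}\label{t:bldg}
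For any group $G$ of type-preserving automorphisms of $\Phi$, there is an
isomorphism of right $RG$--modules
\[
H^n_c(\cu(\Phi,X);R)\cong M^n_X\ots B .
\]
\end{theorem}

\begin{proof}
The cells over a cell $c$ of $X$ correspond to the residues of type $S(c)$, and
these residues are finite. So \eqref{e:cochains} holds with $B$ in place of $A$,
equivariantly with respect to $G$. The proof of Theorem \ref{t:main}(i) uses only
this and Lemma \ref{l:flat}.
\end{proof}

Now suppose that $\Phi$ comes from a $BN$ pair in $G$, with thickness vector
$\bq$. Let $A_\bq$ be the rational Hecke algebra, with standard basis
$(e_w)$, and let $A_\bq^T$ be the right ideal generated by $\sum_{w\in W_T}e_w$.
Following \cite[Section 7]{ddjo}, write $H^*(K;\ci(A_\bq))$ for the cohomology of
the complex $\bigoplus_cA_\bq^{S(c)}$. The algebra $A_\bq$ acts on
$F:=\qq\otimes B$ by convolution, commuting with $G$. By
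\cite[Lemma 7.2]{ddjo}, this action identifies $A_\bq^T\otimes_{A_\bq}F$ with
$F^T:=\qq\otimes B^T$. The following formula is conjectured there.

\begin{corollary}
As right $G$--modules,
\[
H^n_c(\cu(\Phi,K);\qq)\cong H^n(K;\ci(A_\bq))\otimes_{A_\bq}F .
\]
\end{corollary}

\begin{proof}
The ideal $A_\bq^T$ is spanned by the sums of the $e_w$ over the cosets in
$W_T\backslash W$. As a subspace of $\qq W$, it is therefore $\qq\otimes A^T$.
So $A_\bq$ is a split system, and the proof of Theorem \ref{t:main}(i) gives
$H^n(K;\ci(A_\bq))\cong M^n\ots A_\bq$ as right $A_\bq$--modules. Tensoring the
presentation \eqref{e:tensor} of this module with $F$ gives $M^n\ots F$. By
Theorem \ref{t:bldg} this is $H^n_c(\cu(\Phi,K);\qq)$.
\end{proof}

\section{Hyperbolic groups}

The finite generation of $H^*(W;A)$ comes from that of the abelian groups
$M^n(T)$. We now replace the finite chamber by an infinite one, on which a second
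group $\pi$ acts cocompactly. The term for $T=\emptyset$ becomes a module over
$\zz\pi$, and this ring need not be coherent.

\head{The group $\pi$}
Following Rips \cite{rips}, choose words $u_1,\dots,u_4$ in $x$ and $y$ so that
the presentation
\[
\pi:=\langle a,x,y\mid axa^{-1}=u_1,\ a^{-1}xa=u_2,\ aya^{-1}=u_3,\
a^{-1}ya=u_4\rangle
\]
satisfies $C'(1/6)$. No relator is a proper power. So $\pi$ is hyperbolic and
torsion-free, and the presentation complex $P$ is aspherical. The subgroup
$\pi_0:=\langle x,y\rangle$ is normal, with quotient $\zz$.

\begin{lemma}\label{l:kernel}
The right $\zz\pi$--module
\[
\mathcal K:=\{(u,v)\in(\zz\pi)^2\mid (x-1)u+(y-1)v=0\}
\]
is not finitely generated.
\end{lemma}

\begin{proof}
The module $\mathcal K$ is induced from the module $\mathcal K_0$ defined by the
same equation over $\zz\pi_0$. If $\mathcal K$ is finitely generated, then so is
$\mathcal K_0$, and $\pi_0$ is of type $\FP_2$. The infinite cyclic cover of $P$
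is a $2$--dimensional $K(\pi_0,1)$, so its rational homology is then finite
dimensional. The Wang sequence gives $\chi(P)=0$. But $\chi(P)=1-3+4=2$.
\end{proof}

\head{The chamber}
Form a finite $2$--complex $\bar L$ from $P$ by adding two loops $c_1,c_2$ at the
base point and a $2$--cell attached along $[x,c_1][y,c_2]$. There is a retraction
$\bar L\to P$ which collapses $c_1$ and $c_2$. Every simplicial $2$--complex has
a subdivision which is flag and in which each $4$--cycle has a diagonal
(Dranishnikov \cite{dran}; see also \cite{ps}). Give $\bar L$ such a
\emph{flag-no-square} triangulation.

Make the retraction cellular for the barycentric subdivision, and let $\bar X$ be
its mapping cylinder. This is a finite $3$--complex containing $\bar L$, and the
inclusion $P\subset\bar L\subset\bar X$ is a homotopy equivalence. Let $X$ be the
universal cover of $\bar X$, and let $L$ and $\wt P$ be the preimages of $\bar L$
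and $P$. Then $X$ is contractible and $H^*_c(X,\wt P)=0$. The sequence of the
triple gives $H^2_c(X,L)\cong H^1_c(L,\wt P)$.

In the original cell structure, the chain complex of $(L,\wt P)$ is free over
$\zz\pi$ on $c_1$, $c_2$ and a $2$--cell with boundary $(x-1)c_1+(y-1)c_2$.
Applying $\operatorname{Hom}_\pi(\ \cdot\ ,\zz\pi)$, we obtain
\begin{equation}\label{e:K}
H^2_c(X,L)\cong\mathcal K .
\end{equation}

\head{The reflection group}
The complex $L$ is locally finite. It is flag-no-square, because cliques and
$4$--cycles in $L$ project injectively to $\bar L$. Let $S$ be its vertex set,
which is now infinite, and let $W$ be the right-angled Coxeter group with nerve
$L$. Put
\[
G:=W\rtimes\pi .
\]
Let $X_s$ be the closed star of $s$ in the barycentric subdivision of $L$. The
union of the mirrors is $L$. An intersection of mirrors is a cone if they are
indexed by a simplex of $L$, and is empty otherwise. As in the reflection group
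trick (\cite{d83}, \cite[Section 11.1]{dbook}), it follows that
$\cu:=\cu(W,X)$ is contractible. The group $G$ acts properly on $\cu$, with
quotient $\bar X$.

\begin{lemma}\label{l:notfg}
The $G$--module $H^2_c(\cu)$ is not finitely generated.
\end{lemma}

\begin{proof}
For $f\in C^*_c(\cu)$ and a cell $c$ of $X$, put
\[
\varepsilon(f)(c):=\sum_{w\in W}(-1)^{l(w)}f(wc).
\]
The sum is finite. If $c\subset X_s$, the terms for $w$ and $ws$ cancel. So
$\varepsilon$ is a cochain map $C^*_c(\cu)\to C^*_c(X,L)$. It is
$G$--equivariant, where $W$ acts on the target by the sign character. Since $X-L$
is open in $\cu$, extension by zero is a cochain map in the other direction, and
it is a right inverse to $\varepsilon$. Hence $H^2_c(\cu)$ maps equivariantly
onto $H^2_c(X,L)$. As $W$ acts by signs, generators of the latter over $G$ are
generators over $\pi$. Now use \eqref{e:K} and Lemma \ref{l:kernel}.
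\end{proof}

\begin{lemma}\label{l:hyp}
$G$ is word hyperbolic.
\end{lemma}

\begin{proof}
The group $G$ acts on the Cayley graph $\Theta$ of $(W,S)$. The vertex
stabilizers are the conjugates of $\pi$. There are finitely many orbits of edges,
and the edge stabilizers have order $2$. By Bowditch's definition
\cite[Definition 2]{bowditch}, $G$ is hyperbolic relative to $\pi$ provided that
$\Theta$ is hyperbolic and each edge lies in only finitely many embedded circuits
of each length. A group which is hyperbolic relative to a hyperbolic subgroup is
hyperbolic \cite[Corollary 2.41]{osin}. So it remains to verify these two
properties of $\Theta$.

Let $I\subset S$ be the set of labels on an embedded circuit of length $n$. The
full subcomplex $L_I$ is connected. Otherwise $W_I$ would be a free product of
two special subgroups, and an embedded circuit in its Cayley graph would use
labels from only one factor. So if the circuit contains an edge labelled $s$,
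then $I$ lies in the ball of radius $n$ about $s$ in $L$. That ball is finite, so
there are finitely many such circuits through a given edge.

The graph $\Theta$ is the $1$--skeleton of the Davis complex of $W$, a simply
connected cube complex with all vertex links equal to $L$. Give each cube the
metric of a regular hyperbolic cube of edge length $\delta$. Since $\bar L$ is
finite and flag-no-square, the corresponding piecewise spherical metric on
$\bar L$ is CAT(1) for small $\delta$ (Gromov \cite[4.2.C]{gromov}; see
\cite[Appendix I.6]{dbook}). Its cover $L$ is then locally CAT(1) and has no
closed geodesic shorter than the unit circle, so $L$ is CAT(1) as well
\cite[II.5.4]{bh}. Hence the Davis complex is CAT($-1$). It has finitely many
isometry types of cells, so it is quasi-isometric to $\Theta$
\cite[I.7.45]{bh}. Therefore $\Theta$ is hyperbolic.
\end{proof}

\begin{proof}[Proof of Theorem C]
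Map $G$ to $(\zz/2)^{S/\pi}$ by killing $\pi$ and sending each $s\in S$ to the
basis element given by its orbit. Let $\Gamma$ be the kernel. It has finite
index, so it is hyperbolic by Lemma \ref{l:hyp}. An element of finite order in
$G$ lies in $W$, so it is conjugate into $W_T$ for some simplex $T$ of $L$. The
vertices of $T$ lie in distinct $\pi$--orbits, so $W_T$ injects into
$(\zz/2)^{S/\pi}$. Thus $\Gamma$ is torsion-free, and $\cu/\Gamma$ is a finite
$3$--dimensional $K(\Gamma,1)$. By Lemma \ref{l:notfg}, the module
$H^2(\Gamma;\zz\Gamma)=H^2_c(\cu)$ is not finitely generated over $G$, and hence
not over $\Gamma$.
\end{proof}

\begin{remark}
The dimension in Theorem C cannot be lowered. If $\Gamma$ has a finite
$2$--dimensional classifying space, then $H^2(\Gamma;\zz\Gamma)$ is a quotient of
a finitely generated free module. By Bestvina and Mess \cite{bm}, the theorem
also says that the \v Cech cohomology $\check H^1(\partial\Gamma;\zz)$ of the
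Gromov boundary is not finitely generated over $\Gamma$.
\end{remark}

\end{document}
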